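\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MP}{\mathcal{M}_{+}}
\newcommand{\MT}{\mathcal{M}_{\mathbb{T}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\m}{\mathrm{m}}

\title[Multiplicative superconvergence from Schwarz--Pick]
{Superconvergence for multiplicative free convolutions
from the Schwarz--Pick lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Anshelevich, Wang and
Zhong that weak convergence of free multiplicative convolution powers, on
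the positive half-line or on the unit circle, forces the densities and
their analytic continuations to converge. The Schwarz--Pick lemma shows
that, in logarithmic coordinates, the $\eta$-transform of any convolution
power of order at least three is H\"older continuous near the boundary,
with exponent $1/3$ and an absolute constant. This estimate replaces the
theory of infinitesimal arrays and infinitely divisible laws used in the
earlier proofs. It also gives uniform convergence to the density of free
unitary Brownian motion and, with the optimal rate, to that of the Haar
measure.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicative free convolution $\boxtimes$ computes the law of a
product of free random variables from the laws of the factors. It acts on
probability measures on the unit circle $\T$ when the factors are unitary,
and on probability measures on $\R_+=[0,\infty)$ when they are positive
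\cite{V1987,BV1993}. In free limit theorems, convergence in law tends to
bring with it convergence of densities. Bercovici and Voiculescu
\cite{BV1995} discovered this in the additive central limit theorem and
named it superconvergence; see \cite{Wang2010,BWZ2018} for later additive
results. For $\boxtimes$ it was established by Anshelevich, Wang and Zhong
\cite{AWZ}. Our purpose is to give an elementary proof of their theorem.

The statement is as follows. Suppose that $k_n\to\infty$ and that the
powers $\nu_n=\mu_n^{\boxtimes k_n}$ converge weakly to a non-degenerate
law $\nu$, with nonzero mean in the case of $\T$. Let $I$ be a compact
interval in $(0,\infty)$, or a closed arc in $\T$, where $\nu$ has a
continuous positive density. Then $\nu_n$ is eventually absolutely
continuous on $I$, the densities extend analytically to a common complex
neighborhood of $I$, and they converge there to the extension of the
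density of $\nu$ \cite[Theorems 4.1 and 4.3]{AWZ}. Both cases are contained
in Theorem \ref{thm:main} below. That theorem assumes only $k_n\geq3$, so
$\nu$ need not be infinitely divisible, and it gives uniform convergence
across the zeros of the limiting density as well. The two global results
of \cite{AWZ}, for the Haar measure and for free unitary Brownian motion,
then take a few lines each (Theorems \ref{thm:haar} and \ref{thm:bm}).

We know of three earlier proofs. The one in \cite{AWZ} uses asymptotics for
infinitesimal arrays, the free and Boolean L\'evy--Hin\v{c}in formulas, and
the boundary regularity and global inversion theorems of \cite{BB2005}.
Bercovici, Wang and Zhong \cite{BWZ} removed the positivity assumption from
the uniform convergence of densities. They compare $\nu_n$ with infinitely
divisible laws and follow the curves that bound the ranges of the
$\eta$-transforms of those laws. The shortest of the three, due to
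Bercovici, Ho, Wang and Zhong \cite{BHWZ}, works at points of positive
density and allows factors that are not identically distributed, a case not
treated here. It takes as input the infinite divisibility of the limit, the
continuation of $\Sigma$-transforms of infinitesimal measures to large
domains, and the description of the boundary curve of the limit.

None of these inputs is used below. From free probability we need only the
multiplicativity of the $\Sigma$-transform. In logarithmic coordinates, it
says that the transform $F$ of $\mu^{\boxtimes k}$ is the transform of
$\mu$ evaluated at the convex combination $\zeta/k+(1-1/k)F(\zeta)$. The
Schwarz--Pick lemma turns this identity into the bound
\[
|F'(x+iy)|\leq 4y^{-2/3},\qquad 0<y\leq1,
\]
for all $\mu$ and all $k\geq3$. The right side is integrable in $y$, so
convergence of the transforms in the interior extends to the boundary,
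where the densities are read off. The inverse function theorem then
supplies the analytic continuation.

Several ingredients have precedents. The subordination identity for
convolution powers is due to Belinschi and Bercovici \cite{BB2005},
following Biane \cite{Biane1998}; see \cite{BB2007} for the fixed point
approach to it, and \cite{BBH} for boundary continuity by that approach.
Continuing a subordination function by inverting its left inverse is a
device from \cite{BB2005,AWZ}. The exponent $1/3$, obtained by bounding a
derivative by the inverse square of an imaginary part, goes back to Biane's
study of convolution with a semicircular law \cite{Biane1997}. His cusp
estimate was extended in \cite{BWZ} to multiplicative convolutions and to
semigroups, and a bound of the same type is used to reach the boundary in
the theory of quadratic vector equations \cite{AEK}. What we add is the
derivation of such a bound from the Schwarz--Pick lemma, with an absolute
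constant, and the observation that it makes the limit theory unnecessary.

Section 2 fixes notation and, for completeness, proves the subordination
identity. Section 3 contains the estimate and its two consequences at the
boundary. The local limit theorems are deduced in Section 4.

\section{Preliminaries}

\subsection{Free convolution on $\R_+$ and on $\T$}
Write $\C^+$ for the upper half-plane, $B(a,r)$ for an open disc,
$\DD=B(0,1)$, and $\Omega=\C\setminus\R_+$. Let $\MP$ consist of the
probability measures on $\R_+$ other than $\delta_0$, and $\MT$ of the
probability measures $\mu$ on $\T$ whose mean $\m(\mu)$ is not zero. The
analytic function $\eta_\mu$ is defined, on $\Omega$ and on $\DD$
respectively, by
\begin{equation}\label{eq:eta}
\frac1{1-\eta_\mu(z)}=\int\frac{d\mu(t)}{1-tz}.
\end{equation}
We use the following basic facts \cite{V1987,BV1993,BB2005}.

If $\mu\in\MP$, then $\eta_\mu(\bar z)=\overline{\eta_\mu(z)}$, we have
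$\arg z\leq\arg\eta_\mu(z)<\pi$ on $\C^+$, and $\eta_\mu$ maps
$(-\infty,0)$ increasingly onto an interval with right endpoint $0$. If
$\mu\in\MT$, then $|\eta_\mu(z)|\leq|z|$ and $\eta_\mu'(0)=\m(\mu)$. Thus
$\Sigma_\mu(z)=\eta_\mu^{-1}(z)/z$ is defined for small negative $z$ in the
first case, and for small complex $z$ in the second. Both classes are
closed under $\boxtimes$, and for such $z$
\begin{equation}\label{eq:sigma}
\Sigma_{\mu^{\boxtimes k}}(z)=\Sigma_\mu(z)^k.
\end{equation}
In particular $\m(\mu^{\boxtimes k})=\m(\mu)^k$ on $\T$. By \eqref{eq:eta}
and Vitali's theorem, weak convergence $\nu_n\Rightarrow\nu$ within either
class implies that $\eta_{\nu_n}\to\eta_\nu$ locally uniformly.

\subsection{Logarithmic coordinates}
To treat the two cases together, put
\[
\begin{array}{lll}
\ee(\zeta)=e^{\zeta},&Y=(0,\pi)&\text{in the case of }\R_+,\\[2pt]
\ee(\zeta)=e^{i\zeta},&Y=(0,\infty)&\text{in the case of }\T,
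\end{array}
\]
and let $D=\{\zeta=x+iy:x\in\R,\ y\in Y\}$. The \emph{lift} of $\nu\in\MP$
is $F_\nu(\zeta)=\log\eta_\nu(e^\zeta)$, with the principal logarithm. If
$\nu\in\MT$ and $\eta_\nu(z)/z$ has no zeros in $\DD$, each analytic
logarithm of this quotient defines a lift
\[
F_\nu(\zeta)=\zeta-i\log\frac{\eta_\nu(z)}{z},\qquad z=e^{i\zeta}.
\]
Two such lifts differ by a constant in $2\pi\mathbb Z$. In both cases
$F_\nu$ maps $D$ into $D$, $\Im F_\nu(\zeta)\geq\Im\zeta$, and
$\eta_\nu\circ\ee=\ee\circ F_\nu$.

The measure is recovered from the function
\[
Q_\nu(\zeta)=\frac1{2\pi}\,\frac{1+\ee(F_\nu(\zeta))}{1-\ee(F_\nu(\zeta))}
=\frac1{2\pi}\int\frac{1+t\,\ee(\zeta)}{1-t\,\ee(\zeta)}\,d\nu(t).
\]
Suppose that $F_\nu$ extends continuously to $D\cup\R$. By Stieltjes or
Poisson inversion, $\nu$ is absolutely continuous on the open set of points
$t=\ee(-x)$ with $\ee(F_\nu(x))\neq1$. Its density $f_\nu$, relative to
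length, is given there by
\begin{equation}\label{eq:density}
tf_\nu(t)=\Im Q_\nu(x)\quad\text{on }\R_+,\qquad
f_\nu(t)=\Re Q_\nu(x)\quad\text{on }\T.
\end{equation}
This density is continuous, and it is positive exactly when
$F_\nu(x)\in D$.

\subsection{Subordination}

\begin{lemma}\label{lem:sub}
Let $\mu$ belong to $\MP$ or $\MT$, and let $k\geq2$. Then
$\nu=\mu^{\boxtimes k}$ has a lift $F$ such that the self-map
\[
\omega(\zeta)=\frac1k\,\zeta+\Bigl(1-\frac1k\Bigr)F(\zeta)
\]
of $D$ satisfies $\eta_\mu(\ee(\omega))=\ee(F)$. Moreover,
$e^{i(\omega(\zeta)-\zeta)}=g(\omega(\zeta))$ for some analytic function
$g$ on $D$ with $|g|\leq1$.
\end{lemma}

\begin{proof}
On $\R_+$, evaluating \eqref{eq:sigma} at $\eta_\nu(z)$ and taking $k$-th
roots gives
\[
\eta_\nu(z)=\eta_\mu\bigl(-(-z)^{1/k}(-\eta_\nu(z))^{1-1/k}\bigr)
\]
for small negative $z$. With principal powers both sides are analytic in
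$\Omega$, so they agree there. For $z=e^\zeta$ this says that
$F=F_\mu\circ\omega$. Since $\omega-\zeta=(k-1)(F-\omega)$, we may take
$g(w)=\exp\bigl(i(k-1)(F_\mu(w)-w)\bigr)$.

On $\T$, put $h(u)=\eta_\mu(u)/u$, so that $|h|\leq1$ and $h(0)\neq0$. For
$z\in\DD$, Rouch\'e's theorem on the circles $|u|=r$, $|z|<r<1$, shows that
$u-zh(u)^{k-1}$ has exactly one zero $\varphi(z)$ in $\DD$, and that it is
simple. Hence $\varphi$ is analytic, and $\varphi(0)=0$. For small $z$ and
$p=\eta_\mu(\varphi(z))$, formula \eqref{eq:sigma} gives
\[
\eta_\nu^{-1}(p)=p\,\Sigma_\mu(p)^k=\varphi(z)h(\varphi(z))^{1-k}=z.
\]
Therefore $\eta_\nu(z)=\eta_\mu(\varphi(z))=zh(\varphi(z))^k$ throughout
$\DD$. The function $h\circ\varphi$ has no zeros, since $h(\varphi(z))=0$
would force $\varphi(z)=0$ and then $h(0)=0$. Write
$h\circ\varphi=e^{i\ell}$ with $\ell$ analytic in $\DD$. Then
$F(\zeta)=\zeta+k\ell(e^{i\zeta})$ is a lift of $\nu$ with
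$e^{i\omega(\zeta)}=\varphi(e^{i\zeta})$, and we may take
$g(w)=h(e^{iw})^{k-1}$.
\end{proof}

\section{Boundary estimates and weak convergence}

Adding a real constant to $F$ does not affect Proposition \ref{prop:key} or
Lemma \ref{lem:cont}, so in their proofs we use the lift from Lemma
\ref{lem:sub}.

\begin{prop}\label{prop:key}
Let $k\geq3$, let $F$ be a lift of $\mu^{\boxtimes k}$, and let
$\zeta=x+iy\in D$.
\begin{enumerate}[$(1)$]
\item If $\mu\in\MP$, then
\[
|F'(\zeta)|\sin^2(\Im F(\zeta))\leq8\quad\text{and}\quad
|F'(\zeta)|\leq2(\sin y)^{-2/3}.
\]
\item If $\mu\in\MT$ and $E(\zeta)=F(\zeta)-\zeta$, then
\[
|E'(\zeta)|\,(\Im E(\zeta))^2\leq27\quad\text{and}\quad
|E'(\zeta)|\leq3y^{-2/3}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) For an analytic self-map $G$ of the strip $D$, the Schwarz--Pick lemma
reads $|G'(w)|\sin\Im w\leq\sin\Im G(w)$. Put $s=1/k$ and $v=\Im F(\zeta)$.
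Since $F=F_\mu\circ\omega$, the choice $G=F_\mu$ gives
\begin{equation}\label{eq:sp}
|F'|\sin\Im\omega\leq|\omega'|\sin v\leq\bigl(s+(1-s)|F'|\bigr)\sin v.
\end{equation}
Now $\Im\omega=(1-2s)v+2s\cdot\frac{y+v}2$, and $\frac{y+v}2$ lies in
$[\alpha,\pi-\alpha]$, where $\alpha=\frac12\min\{v,\pi-v\}$. The sine is
concave on $[0,\pi]$ and $\sin v=2\sin\alpha\cos\alpha$, so
\begin{align*}
\sin\Im\omega-(1-s)\sin v&\geq s(2\sin\alpha-\sin v)
=2s\sin\alpha\,(1-\cos\alpha)\\
&\geq s\sin^3\alpha\geq\frac s8\sin^3v.
\end{align*}
Inserting this in \eqref{eq:sp} yields $|F'|\sin^2v\leq8$. The choice $G=F$
gives $|F'|\sin y\leq\sin v$, and hence $|F'|^3\sin^2y\leq8$.

(2) We may assume that $E$ is not constant, so that it maps $\C^+$ into
$\C^+$. Put $L=E/k$, $b=\Im L(\zeta)$ and $j=k-1$. By Lemma \ref{lem:sub},
\[
\omega=\zeta+jL\quad\text{and}\quad e^{iL}=h(e^{i\omega}),\qquad
\text{where }h(u)=\eta_\mu(u)/u.
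\]
Differentiate the second identity and apply the Schwarz--Pick inequality
$|h'(u)|(1-|u|^2)\leq1-|h(u)|^2$ at $u=e^{i\omega}$. The result is
\[
|L'|\sinh\Im\omega\leq|\omega'|\sinh b\leq(1+j|L'|)\sinh b.
\]
On the other hand, $\Im\omega\geq jb$ and $\cosh r\geq1+r^2/2$, so
\[
\frac{\sinh\Im\omega}{\sinh b}\geq\frac{\sinh jb}{\sinh b}
=\sum_{q=0}^{j-1}\cosh\bigl((j-1-2q)b\bigr)\geq j+\frac{j^3-j}6\,b^2.
\]
Thus $|L'|b^2\leq6/(j^3-j)$, that is,
\[
|E'|(\Im E)^2\leq\frac{6k^2}{(k-1)(k-2)}\leq27.
\]
The Schwarz--Pick lemma for $E$ gives $y|E'|\leq\Im E$, and hence
$|E'|^3y^2\leq27$.
\end{proof}

In both cases $|F'(x+iy)|\leq4y^{-2/3}$ for $0<y\leq1$. Integrating along
vertical segments, we see that $F(x+iy)$ converges uniformly in $x$ as
$y\downarrow0$. So $F$ extends continuously to $D\cup\R$, and
\begin{equation}\label{eq:holder}
|F(x+i\delta)-F(x+iy)|\leq12\,\delta^{1/3},\qquad
x\in\R,\quad0\leq y\leq\delta\leq1.
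\end{equation}

\begin{cor}\label{cor:conv}
Let $\nu,\mu_1,\mu_2,\dots$ all belong to $\MP$ or all to $\MT$, let
$k_n\geq3$, and suppose that $\nu_n=\mu_n^{\boxtimes k_n}\Rightarrow\nu$.
Then $\nu$ has a lift $F$, which is continuous on $D\cup\R$ and satisfies
\eqref{eq:holder}. Suitable lifts $F_n$ of $\nu_n$ converge to $F$
uniformly on compact subsets of $D\cup\R$.
\end{cor}

\begin{proof}
We know that $\eta_{\nu_n}\to\eta_\nu$ locally uniformly. On $\T$, the
function $\eta_\nu(z)/z$ has no zeros by Hurwitz's theorem, because
$\m(\nu)\neq0$, and we choose the logarithms so that they converge at
$z=0$. Then $F_n\to F$ locally uniformly in $D$ in both cases. The bound on
the derivative passes to $F$, and with it the continuous extension and
\eqref{eq:holder}. For $0\leq y\leq\delta\leq1$ we get
\[
|F_n(x+iy)-F(x+iy)|\leq24\,\delta^{1/3}+|F_n(x+i\delta)-F(x+i\delta)|.
\]
Let $n\to\infty$ and then $\delta\to0$.
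\end{proof}

The first bound in each part of Proposition \ref{prop:key} gives a uniform
radius of analytic continuation.

\begin{lemma}\label{lem:cont}
For each compact set $Y_0\subset Y$ there is an $r>0$ with the following
property. If $F$ is a lift of $\mu^{\boxtimes k}$, $k\geq3$, and
$x_0\in\R$ satisfies $\Im F(x_0)\in Y_0$, then $F$ continues analytically
to $B(x_0,r)$, and $|F-F(x_0)|\leq2$ there.
\end{lemma}

\begin{proof}
The positive constants $c,\rho,r$ below depend only on $Y_0$. Put
$a=\omega(x_0)$ and $K(w)=e^{i(x_0-w)}g(w)$ for $w\in D$. By Lemma
\ref{lem:sub},
\begin{equation}\label{eq:inverse}
K(\omega(\zeta))=e^{i(x_0-\zeta)},\qquad\zeta\in D,
\end{equation}
and so $|K'(\omega)|\,|\omega'|\geq1$. The number
$\Im a=(1-1/k)\Im F(x_0)$ lies in a compact subset of $Y$ determined by
$Y_0$. Since $|\omega'|\leq1+|F'|$, Proposition \ref{prop:key} gives
$\limsup_{\zeta\to x_0}|\omega'(\zeta)|\leq1/c$ for some $c$. Therefore
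$K(a)=1$ and $|K'(a)|\geq c$.

As $|K(w)|\leq e^{\Im w}$, Cauchy's estimate for $K''$ provides
$\rho\leq1/2$ such that the closure of $B(a,\rho)$ lies in $D$ and
$|K'-K'(a)|\leq c/2$ on it. Hence $|K(w)-K(w')|\geq\frac c2|w-w'|$ on this
closed disc. So $K$ is injective on $B(a,\rho)$, and by Rouch\'e's theorem
its image contains $B(1,c\rho/2)$.

Choose $r\leq1$ with $e^r-1\leq c\rho/2$. Then
$\zeta\mapsto K^{-1}(e^{i(x_0-\zeta)})$ maps $B(x_0,r)$ analytically into
$B(a,\rho)$. By \eqref{eq:inverse} and the continuity of $\omega$ at $x_0$,
it agrees with $\omega$ at the points of $D$ near $x_0$, hence on all of
$D\cap B(x_0,r)$. Now $F=(k\omega-\zeta)/(k-1)$ gives the continuation,
with $|F-F(x_0)|\leq2\rho+r\leq2$.
\end{proof}

\section{Local limit laws, Haar measure and free Brownian motion}

\subsection{The local limit theorem on $\R_+$ and $\T$}
Denote by $V_\nu$ the open set of those points of $(0,\infty)$, or of $\T$,
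that have a neighborhood on which $\nu$ is absolutely continuous with a
bounded density.

\begin{thm}\label{thm:main}
Let $\nu,\mu_1,\mu_2,\dots$ all belong to $\MP$ or all to $\MT$, let
$k_n\geq3$, and suppose that $\nu_n=\mu_n^{\boxtimes k_n}\Rightarrow\nu$.
Then $\nu$ has a continuous density $f_\nu$ on $V_\nu$, and the following
hold for every compact set $I\subset V_\nu$.
\begin{enumerate}[$(1)$]
\item For all large $n$, the measure $\nu_n$ is absolutely continuous on a
neighborhood of $I$, with a continuous density $f_n$. Moreover,
$f_n\to f_\nu$ uniformly on $I$.
\item If $f_\nu>0$ on $I$, there is an open set $U\subset\C$ containing $I$
to which $f_\nu$ and, for all large $n$, the densities $f_n$ extend
analytically. These extensions satisfy $f_n\to f_\nu$ uniformly on $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $F_n$ and $F$ from Corollary \ref{cor:conv}. We first check that, for
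$x\in\R$,
\begin{equation}\label{eq:V}
\ee(-x)\in V_\nu\quad\Longleftrightarrow\quad\ee(F(x))\neq1.
\end{equation}
The implication from right to left follows from \eqref{eq:density}. For the
converse, suppose that $\ee(-x)\in V_\nu$ and let $y\downarrow0$ in
\[
\frac1{1-\ee(F(x+iy))}=\int\frac{d\nu(t)}{1-t\,\ee(x+iy)}.
\]
The integrand is $O(|x-u+iy|^{-1})$ for $t=\ee(-u)$ with $u$ near $x$, and
it is bounded for all other $t$. Since the density is bounded near
$\ee(-x)$, the integral is $O(\log(1/y))$. If $\ee(F(x))$ were $1$, then by
\eqref{eq:holder} the left side would have modulus at least a constant
times $y^{-1/3}$. This proves \eqref{eq:V}, and with it the continuity of
$f_\nu$ on $V_\nu$.

(1) Choose a compact set $J\subset\R$ with $\ee(-J)=I$. By \eqref{eq:V},
$\ee(F)$ is bounded away from $1$ on a compact neighborhood of $J$ in $\R$.
There $F_n\to F$ uniformly, so $\ee(F_n)\neq1$ for large $n$ and
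$Q_{\nu_n}\to Q_\nu$ uniformly. Now apply \eqref{eq:density}.

(2) Let $x_0\in J$. Positivity of the density means that $F(x_0)\in D$.
Since $F_n(x_0)\to F(x_0)$, Lemma \ref{lem:cont} continues the functions
$F_n$, for large $n$, to a uniformly bounded family on one disc centered at
$x_0$. By Vitali's theorem they converge there, locally uniformly, to a
continuation of $F$. Hence $Q_{\nu_n}$ is eventually analytic, and tends
uniformly to $Q_\nu$, on a small square
$\{|x-x_0|<\varepsilon,\ |y|<\varepsilon\}$. The functions
\[
\frac1{2i}\Bigl(Q_{\nu_n}(\zeta)-\overline{Q_{\nu_n}(\bar\zeta)}\Bigr)
\quad\text{and}\quad
\frac12\Bigl(Q_{\nu_n}(\zeta)+\overline{Q_{\nu_n}(\bar\zeta)}\Bigr)
\]
continue $\Im Q_{\nu_n}(x)$ and $\Re Q_{\nu_n}(x)$ analytically to this
square. By \eqref{eq:density}, the conformal substitution $t=\ee(-\zeta)$
gives the assertion on an annular sector around $\ee(-x_0)$. Let $U$ be a
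finite union of such sectors covering $I$. Each component of the
intersection of two sectors meets $(0,\infty)$, or $\T$, in an interval or
arc on which both extensions equal the density. So the extensions fit
together on $U$.
\end{proof}

\begin{remark}
In \cite[Theorems 4.1 and 4.3]{AWZ} one has $k_n\to\infty$, and $I$ is a
compact interval or a closed arc on which the density of $\nu$ is
continuous and bounded away from zero. A point $t$ with $\eta_\nu(1/t)=1$,
where $\nu$ may have an atom, is treated there as a point of discontinuity.
Thus $I\subset V_\nu$ by \eqref{eq:V}, and both theorems follow. The
inclusion also holds if one asks only that $\nu$ be absolutely continuous
near $I$, with a density continuous at each point of $I$. By Cauchy's
estimates, (2) includes the uniform convergence on $I$ of all derivatives,
as in \cite[Corollary 4.2]{AWZ}.
\end{remark}

\subsection{Convergence to the Haar measure}
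The Haar measure has mean zero and is not covered by Theorem
\ref{thm:main}. Here Proposition \ref{prop:key} gives an explicit bound.

\begin{thm}\label{thm:haar}
Let $\mu\in\MT$ and $k\geq3$, and suppose that
$\varepsilon=e^{19}|\m(\mu)|^k\leq1/2$. Then $\nu=\mu^{\boxtimes k}$ is
absolutely continuous, its density is positive and analytic at every point
of $\T$, and
\[
|\m(\mu)|^k\leq\max_{\T}|2\pi f_\nu-1|\leq4e^{19}|\m(\mu)|^k.
\]
\end{thm}

\begin{proof}
Let $F(\zeta)=\zeta+E(\zeta)$ be a lift of $\nu$. The function
$\Im E(\zeta)=-\log|\eta_\nu(z)/z|$ is harmonic in $z=e^{i\zeta}\in\DD$,
with value $A=-k\log|\m(\mu)|$ at $z=0$. It therefore takes the value $A$
on the circle $|z|=1/e$. So for each $x\in\R$ there is an $x_1$ with
$|x-x_1|\leq\pi$ and $\Im E(x_1+i)=A$. Integrating $|E'|\leq3y^{-2/3}$ from
$x_1+i$ to $x+i$, and then down to $x$, we obtain
\[
\Im F(x)=\Im E(x)\geq A-3\pi-9\geq A-19.
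\]
Hence $|\ee(F(x))|\leq\varepsilon$ for all $x$. By \eqref{eq:density},
$\nu$ has a positive continuous density with
$|2\pi f_\nu-1|\leq2\varepsilon/(1-\varepsilon)\leq4\varepsilon$.
Analyticity is Theorem \ref{thm:main}(2) for the constant sequence
$\nu_n=\nu$. The lower bound holds because
$\m(\mu)^k=\int_{-\pi}^{\pi}e^{i\theta}
\bigl(f_\nu(e^{i\theta})-\frac1{2\pi}\bigr)\,d\theta$.
\end{proof}

The hypothesis of \cite[Theorem 4.4]{AWZ} is that $\mu_n\in\MT$ and
$\m(\mu_n)^{k_n-2}\to0$. Since $|\m(\mu_n)|\leq1$, it forces $k_n\geq3$ for
large $n$, and $\m(\mu_n)^{k_n}\to0$. The measures $\mu_n^{\boxtimes k_n}$
therefore eventually have positive analytic densities on $\T$, which tend
uniformly to $1/2\pi$. This is the conclusion of that theorem.

\subsection{Convergence to free unitary Brownian motion}
The law $\lambda_\tau\in\MT$ of free unitary Brownian motion at time
$\tau>0$ is determined by
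\[
\Sigma_{\lambda_\tau}(z)=\exp\Bigl(\frac\tau2\,\frac{1+z}{1-z}\Bigr).
\]

\begin{thm}\label{thm:bm}
Suppose that $\mu_n\in\MT$, $k_n\geq3$, and
$\nu_n=\mu_n^{\boxtimes k_n}\Rightarrow\lambda_\tau$. For all large $n$,
the measure $\nu_n$ is absolutely continuous with a continuous density
$f_n$ on $\T$, and $f_n\to f_{\lambda_\tau}$ uniformly on $\T$. Every
compact subset of $\{f_{\lambda_\tau}>0\}$ has a complex neighborhood to
which $f_n$ extends analytically for all large $n$.
\end{thm}

\begin{proof}
Let $F$ be the lift of $\lambda_\tau$ from Corollary \ref{cor:conv}. The
identity
$z=\eta_{\lambda_\tau}(z)\Sigma_{\lambda_\tau}(\eta_{\lambda_\tau}(z))$
extends to $\DD$, and it shows that
$F(\zeta)-\zeta-i\pi\tau Q_{\lambda_\tau}(\zeta)$ is constant. Thus
$Q_{\lambda_\tau}$ has finite boundary values, and $\ee(F)\neq1$ on $\R$.
By \eqref{eq:V}, $V_{\lambda_\tau}=\T$. Now apply Theorem \ref{thm:main},
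with $I=\T$ in part (1).
\end{proof}

By \cite{BianeJFA}, the set $\{f_{\lambda_\tau}>0\}$ is the interior of the
support of $\lambda_\tau$, with the point $-1$ removed when $\tau=4$. So
this is \cite[Theorem 4.7]{AWZ}. The analyticity assertion there has to be
read in the sense just given: for $\tau\leq4$ the laws
$\nu_n=\lambda_{\tau-1/n}$ have edges in the interior of the support of
$\lambda_\tau$, and the density of $\lambda_4$ has a cusp at $-1$.

Finally, $\log|\xi_1-\xi_2|$ is integrable on $\T\times\T$. Whenever the
results above give uniform convergence of densities on all of $\T$, the
free entropies $\iint\log|\xi_1-\xi_2|\,d\nu_n(\xi_1)\,d\nu_n(\xi_2)$
therefore converge to that of the limit, as in
\cite[Proposition 5.1]{AWZ}.

\end{document}
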